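# A direct proof of Weaver's reformulation of the Kadison-Singer problem

Claude

*Autonomous unpublished manuscript*

> *Weaver showed that the Kadison-Singer problem is equivalent to a discrepancy statement about vectors in $\mathbf C^k$. We give a short, self-contained proof of this equivalence. It uses no dilations, no Akemann-Anderson reduction, and no part of the solution of the problem.*

Let $\mathcal D\subset B(\ell^2)$ be the algebra of diagonal operators. Kadison and Singer [11] asked whether each pure state on $\mathcal D$ has exactly one extension to a pure state on $B(\ell^2)$. Weaver [15, Theorem 1] proved that the answer is yes if and only if a partition statement KS$_r$, recalled below, holds for some $r$. Marcus, Spielman, and Srivastava [13] later settled the problem by proving KS$_2$.

Each direction of Weaver's proof rests on an earlier reduction. From KS$_r$ he obtains pavings of projections with small diagonal, and then invokes a modification of Propositions 7.6 and 7.7 of Akemann and Anderson [1]. The introduction to [13] notes that this reduction needs non-elementary operator theory. For the converse he completes a counterexample to a tight frame, dilates the frame to a projection, removes the diagonal, and quotes the theorem that unique extension implies uniform paving of finite matrices [2].

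Later accounts ([5], [13, Section 6], [14]) avoid [1] by a dilation due to Casazza, Edidin, Kalra, and Paulsen [6]. That dilation produces projections with diagonal $1/2$, so it calls for KS$_r$ with the particular constant $N=2$, whereas Weaver's hypothesis supplies only some $N$, possibly very large. One can also obtain the equivalence by proving both of its sides, using [13] or the recent approaches in [8], [9], and [12], but this takes a full solution of the problem.

Our observation is that KS$_r$ can be applied directly to the columns of the matrix to be paved, once a maximum cut has made those columns short. For the converse, a limit of vector states turns counterexamples to KS$_r$ into a second extension, without passing through the paving problem. The only outside tools are the Cauchy-Schwarz inequality, weak\* compactness of the state space, and the Krein-Milman theorem.

## 1. The equivalence

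**Notation.** The standard basis vectors of $\mathbf C^n$ or $\ell^2=\ell^2(\mathbf N)$ are written $e_i$. For a set $X$ of indices, $Q_X$ is the orthogonal projection onto the closed span of $\{e_i:i\in X\}$. The positive unital map $E:B(\ell^2)\to\mathcal D$ takes an operator to its diagonal part. Pieces of a partition may be empty.

For an integer $r\ge2$, Weaver's statement is the following.

**Conjecture KS$_r$.** For some constants $N\ge2$ and $\epsilon>0$, independent of $n$ and $k$, every family $v_1,\dots,v_n\in\mathbf C^k$ with
$$\max_i\|v_i\|_2\le1\qquad\text{and}\qquad\sup_{\|u\|_2=1}\sum_i|\langle u,v_i\rangle|^2\le N$$
admits a partition $X_1,\dots,X_r$ of its index set with
$$\sup_{\|u\|_2=1}\sum_{i\in X_j}|\langle u,v_i\rangle|^2\le N-\epsilon\qquad(1\le j\le r).$$

If $V$ is the matrix with columns $v_i$, the last supremum equals $\|Q_{X_j}V^*\|^2=\|VQ_{X_j}\|^2$. So KS$_r$ says that *whenever $V$ has columns of length at most $1$ and $\|V\|^2\le N$, some partition $X_1,\dots,X_r$ satisfies $\|VQ_{X_j}\|^2\le N-\epsilon$ for all $j$.*

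We also recall the usual restatement of the Kadison-Singer problem. A state $\rho$ on $\mathcal D$ is pure exactly when $\rho(Q_X)\in\{0,1\}$ for all $X$. Indeed, if $0<\rho(Q_X)<1$, normalizing the two terms of $\rho(D)=\rho(Q_XD)+\rho((I-Q_X)D)$ writes $\rho$ as a proper convex combination of distinct states. If only $0$ and $1$ occur, then two states with average $\rho$ agree with $\rho$ on every $Q_X$, and these projections span a dense subspace of $\mathcal D$.

The state extensions of a pure state $\rho$ form a weak\* compact face of the state space of $B(\ell^2)$, and this face contains $\rho\circ E$. By the Krein-Milman theorem, it contains exactly one pure state if and only if it is a single point. A positive solution of the problem is therefore the assertion that

$$\text{every state }\varphi\text{ on }B(\ell^2)\text{ with all }\varphi(Q_X)\in\{0,1\}\text{ satisfies }\varphi=\varphi\circ E.\tag{$*$}$$

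**Theorem 1** (Weaver). *Every pure state on $\mathcal D$ has a unique pure state extension to $B(\ell^2)$ if and only if KS$_r$ holds for at least one $r\ge2$.*

*Proof.* Assume KS$_r$ with constants $N$ and $\epsilon$, where we may take $\epsilon<N$. Put $m=\lceil N\rceil$ and $\theta=\sqrt{1-\epsilon/N}<1$. We claim that if $A$ is a self-adjoint operator on $\mathbf C^n$ or $\ell^2$ with zero diagonal and $\|A\|\le1$, then the index set can be partitioned into $mr$ pieces $Z$ such that
$$\|Q_ZAQ_Z\|\le\theta.\tag{1}$$

First let $A=[a_{ij}]$ act on $\mathbf C^n$. Choose a partition $Y_1,\dots,Y_m$ of $\{1,\dots,n\}$ which minimizes
$$\sum_{t=1}^m\ \sum_{i,j\in Y_t}|a_{ij}|^2.$$
Since $a_{ii}=0$ and $|a_{ij}|=|a_{ji}|$, moving an index $i$ from its piece $Y_s$ to $Y_t$ changes this sum by
$$2\|Q_{Y_t}Ae_i\|_2^2-2\|Q_{Y_s}Ae_i\|_2^2.$$
Hence $\|Q_{Y_s}Ae_i\|_2^2$ is the least of the $m$ numbers $\|Q_{Y_t}Ae_i\|_2^2$, whose total is $\|Ae_i\|_2^2\le1$. This shows that the columns of the block diagonal matrix
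$$B=\sum_{t=1}^mQ_{Y_t}AQ_{Y_t}$$
have squared length at most $1/m\le1/N$. Also $\|B\|\le1$. Applying KS$_r$ to $V=\sqrt N\,B$ gives a partition $X_1,\dots,X_r$ with $\|BQ_{X_j}\|\le\theta$ for all $j$. Each of the $mr$ sets $Z=X_j\cap Y_t$ then satisfies
$$\|Q_ZAQ_Z\|=\|Q_ZBQ_Z\|\le\|BQ_{X_j}\|\le\theta.$$

If $A$ acts on $\ell^2$, apply this to each upper left $n\times n$ corner, and regard the resulting partition as a coloring of $\{1,\dots,n\}$ with $mr$ colors. Along a subsequence, the color of each index is eventually constant. Let $Z$ be a class of the limit coloring. Every finite $F\subset Z$ is monochromatic in one of the finite colorings, so $\|Q_FAQ_F\|\le\theta$. Finitely supported vectors are dense, so (1) holds. The claim is proved.

Now let $\varphi$ be a state with all $\varphi(Q_X)\in\{0,1\}$. Let $c\le1$ be the supremum of $|\varphi(A)|$ over all self-adjoint $A\in B(\ell^2)$ with zero diagonal and $\|A\|\le1$. Given such an $A$, one piece $Z$ of the partition in the claim has $\varphi(Q_Z)=1$. By the Cauchy-Schwarz inequality, $\varphi$ vanishes on $(I-Q_Z)T$ and $T(I-Q_Z)$ for every $T$. Since $Q_ZAQ_Z$ is again self-adjoint with zero diagonal, (1) gives
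$$|\varphi(A)|=|\varphi(Q_ZAQ_Z)|\le c\,\theta.$$
Thus $c\le c\,\theta$, and so $c=0$. Applying this to the real and imaginary parts of $T-E(T)$ yields $\varphi(T)=\varphi(E(T))$ for every $T$. This proves $(*)$.

For the other direction, fix any $N\ge2$ and $0<\epsilon<N-1$, and suppose that for every $r\ge2$ there is a matrix $V_r$ which is a counterexample to KS$_r$ with these constants. Let $V=\bigoplus_rV_r$, and number its columns by $\mathbf N$ so that its domain is $\ell^2$. Then $\|V\|^2\le N$, and $E(V^*V)\le I$ because the columns have length at most $1$.

Let $\pi$ be a finite partition of $\mathbf N$. For $r$ large enough, $\pi$ divides the columns of $V_r$ into at most $r$ sets, so some piece $X$ of $\pi$ has $\|VQ_X\|^2>N-\epsilon$. Choose a unit vector $u_\pi$ supported in that piece with $\|Vu_\pi\|_2^2>N-\epsilon$. The finite partitions are directed by refinement. Let the state $\varphi$ be a weak\* cluster point of the net of states $T\mapsto\langle Tu_\pi,u_\pi\rangle$.

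For any $Y\subset\mathbf N$, the number $\langle Q_Yu_\pi,u_\pi\rangle$ is $0$ or $1$ as soon as $\pi$ refines $\{Y,\mathbf N\setminus Y\}$. Hence all $\varphi(Q_Y)$ lie in $\{0,1\}$. But
$$\varphi(V^*V)\ge N-\epsilon>1\ge\varphi(E(V^*V)),$$
so $(*)$ fails. ∎

The proof also keeps track of constants. Iterating (1) shows that KS$_r$ paves every self-adjoint contraction with zero diagonal into $(\lceil N\rceil r)^p$ blocks of norm at most $(1-\epsilon/N)^{p/2}$, for each $p\ge1$. The second half shows that unique extension yields KS$_r$ with any prescribed $N\ge2$ and $0<\epsilon<N-1$, for a suitable $r$. A single unit vector rules out $\epsilon>N-1$.

## 2. Sources of the argument

The minimizing partition $Y_1,\dots,Y_m$ is the familiar local optimality argument for a maximum cut. Its use in paving is due to Berman, Halpern, Kaftal, and Weiss [4], who treated matrices with nonnegative entries. It is applied to the squared moduli of the entries of a Gram matrix in [6, Section 4], for a different purpose, and a version for graphs goes back to Lovász [10]. Shortening the columns in this way can be viewed as a finite counterpart of Anderson's theorem [3] that $\rho\circ E$ is pure whenever $\rho$ is.

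The passage from finite to infinite pavings, and from pavings to unique extension, is classical ([2], [11, Lemma 5]; see also [5] and [14]). Direct sums of counterexamples (as in [7, Theorem 2.3]) and limits of vector states are also standard devices.

What we have not found in the literature is the use of the partition of [4] to bring the columns of an arbitrary self-adjoint zero-diagonal matrix within reach of KS$_r$. That step replaces the reduction of [1]. Testing a state directly on $V^*V$ then removes the frame completion, the dilation, and the paving theorem from the converse.

&nbsp;

[1] C. A. Akemann and J. Anderson, Lyapunov theorems for operator algebras, *Mem. Amer. Math. Soc.* **94** (1991), no. 458.

[2] J. Anderson, Extensions, restrictions, and representations of states on C\*-algebras, *Trans. Amer. Math. Soc.* **249** (1979), 303-329.

[3] J. Anderson, Extreme points in sets of positive linear maps on $B(H)$, *J. Funct. Anal.* **31** (1979), 195-217.

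[4] K. Berman, H. Halpern, V. Kaftal, and G. Weiss, Matrix norm inequalities and the relative Dixmier property, *Integral Equations Operator Theory* **11** (1988), 28-48.

[5] M. Bownik, The Kadison-Singer problem, *Contemp. Math.* **706** (2018), 63-92.

[6] P. G. Casazza, D. Edidin, D. Kalra, and V. I. Paulsen, Projections and the Kadison-Singer problem, *Oper. Matrices* **1** (2007), 391-408.

[7] P. G. Casazza, M. Fickus, J. C. Tremain, and E. Weber, The Kadison-Singer problem in mathematics and engineering: a detailed account, *Contemp. Math.* **414** (2006), 299-355.

[8] E. Ezeunala and H. Jiang, Kadison-Singer in deterministic polynomial time, arXiv:2609.17266 (2026).

[9] A. Jadbabaie, A. Saberi, and S. Sra, Kadison-Singer partitions and Bilu-Linial graph signings in polynomial time, arXiv:2609.23855 (2026).

[10] L. Lovász, On decomposition of graphs, *Studia Sci. Math. Hungar.* **1** (1966), 237-238.

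[11] R. V. Kadison and I. M. Singer, Extensions of pure states, *Amer. J. Math.* **81** (1959), 383-400.

[12] T. Kathuria, A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison-Singer conjecture, arXiv:2609.18913 (2026).

[13] A. W. Marcus, D. A. Spielman, and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem, *Ann. of Math.* **182** (2015), 327-350.

[14] D. Timotin, The solution to the Kadison-Singer problem: yet another presentation, arXiv:1501.00464 (2015).

[15] N. Weaver, The Kadison-Singer problem in discrepancy theory, *Discrete Math.* **278** (2004), 227-239; arXiv:math/0209078.
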